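\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\def\bbr{\mathbb{R}}
\def\bbh{\mathbb{H}}
\def\Ucal{\mathcal{U}}
\newcommand{\man}{\mathrm{man}}

\begin{document}

\title{Pseudo-cycles and the manifold semi-norm in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\ell^1$-semi-norm on third homology is shown to differ from the
semi-norm generated by the simplicial volume of closed $3$-manifolds. This
settles the one degree left open by Crowley and L\"oh. The proof compares
pseudo-cycles with closed manifolds. Replacing a pseudo-cycle by a manifold
costs at most a factor $3.61$, where the best previous bound was about $86.6$,
and for certain pseudo-cycles with large links it costs at least a factor $1.03$.
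\end{abstract}

\maketitle

\section{Introduction}
This paper decides whether the $\ell^1$-semi-norm of a homology class of degree
three can be computed from closed $3$-manifolds. By Thom \cite{Thom}, every real
homology class is a linear combination of images of fundamental classes. Weighting
each manifold by its simplicial volume \cite{Gro} and taking the infimum gives the
\emph{manifold semi-norm} $\|\cdot\|_{\man}$, which dominates $\|\cdot\|_1$.
Crowley and L\"oh \cite{CL} proved that the two semi-norms coincide in every degree
other than three, and they left degree three open. Lafont and Pittet \cite{LP} took up
this case. Using Gaifullin's realization of cycles \cite{Gai}, they bounded the ratio
of the two semi-norms by a constant close to $86.6$. To our knowledge this is
the best previous result, and no class with ratio greater than $1$ was known.

We prove that the semi-norms are different. More precisely, the supremum $C$ of
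$\|\alpha\|_{\man}/\|\alpha\|_1$ over all spaces and all classes of degree three
with $\|\alpha\|_1\neq0$ satisfies
$$
 1.0348\ldots=2-\frac{12}{\pi}\arcsin\frac14\;\leqslant\; C\;\leqslant\;
 \frac{v_8}{v_3}=3.6099\ldots\,.
$$
Here $v_3$ and $v_8$ are the volumes of the regular ideal hyperbolic tetrahedron
and octahedron. We do not determine the exact value of $C$.

We work with pseudo-cycles, as Schwarz \cite{Sch} does when he identifies Morse
homology with singular homology. He glues the cells of an integral cycle along
cancelling faces of codimension one and discards the strata of higher codimension.
The result is a \emph{pseudo-cycle}. Once the strata of
codimension two and three are cut away, a pseudo-cycle of dimension three is a union
of ideal octahedra, and this leads to the upper bound. For the lower bound we
take a pseudo-cycle whose discarded strata have very large links. Intersection numbers
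with points on its glued faces define a cocycle which obeys a strong isoperimetric
inequality. Hyperbolic space contains polyhedra which turn this inequality into a
lower bound for the volume of any manifold representing the class.

Several other ingredients are borrowed. Truncated simplices and coverings derived
from reflection groups are used as in \cite{Gai}, and the octahedral structure
associated to a triangulation appears in \cite{CFMP}. The pseudo-cycles with large
links are due to Januszkiewicz and \'Swi\c{a}tkowski \cite{JS}. The averaging
procedure is Thurston's \cite{Thu}, and polyhedra with volume close to $v_3$ per face
come from Sleator, Tarjan and Thurston \cite{STT}.

Section \ref{sc norm} recalls the definitions and states the result. In Section
\ref{sc pc} pseudo-cycles are converted into closed manifolds. Section
\ref{sc gap} contains the lower bound. Its first part constructs the cocycle, and its
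second part evaluates this cocycle on closed $3$-manifolds.

\section{The manifold semi-norm}\label{sc norm}
\subsection{Definition}
All manifolds are smooth and oriented. For a real singular chain
$z=\sum a_\sigma\sigma$ let $|z|_1=\sum|a_\sigma|$. For $\alpha\in H_d(X;\bbr)$ let
$\|\alpha\|_1$ be the infimum of $|z|_1$ over the cycles representing $\alpha$. The
simplicial volume of a closed manifold is $\|M\|=\|[M]\|_1$. Following \cite{CL} we set
\begin{equation}\label{eq man}
 \|\alpha\|_{\man}=\inf\Big\{\,\sum_i|a_i|\,\|M_i\|\;\Big|\;
 \alpha=\sum_i a_i\,(f_i)_\ast[M_i]\,\Big\},
\end{equation}
where the sums are finite, $a_i\in\bbr$, and the $f_i\colon M_i\to X$ are maps of closed
connected $d$-manifolds.\footnote{In \cite{LP} one takes an integral class and realizes
its multiples by single manifolds. Theorems \ref{thm upper} and \ref{thm lower}
apply to that version as well.} Neither semi-norm is increased by continuous maps.
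We have $\|\alpha\|_1\leqslant\|\alpha\|_{\man}$, with equality for fundamental
classes of closed manifolds.

We shall use the following results of Gromov, Thurston, Soma and Perelman, see
\cite{Gro}, \cite[Chapters 5 and 6]{Thu}, \cite{Som}, \cite{MT}. A compact
$3$-manifold is called hyperbolic if its interior carries a complete hyperbolic metric of
finite volume.

\begin{theorem}\label{thm facts}
\begin{itemize}
\item[(a)] Cut a closed $3$-manifold $M$ along the spheres of a prime decomposition,
 cap off by balls, and cut along the JSJ tori. Then every piece is Seifert fibred or
 hyperbolic, and $v_3\|M\|$ is the total volume of the hyperbolic pieces.
\item[(b)] Let $M$ arise from $N$ by Dehn filling of all boundary tori. If $N$ is
 Seifert fibred, then $\|M\|=0$. If $N$ is hyperbolic, then $v_3\|M\|\leqslant\vol N$.
\item[(c)] In the hyperbolic case let $M_\nu$ be the orbifold with underlying space
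 $M$ and cone angle $2\pi/\nu$ along the cores of the solid tori. Then $M_\nu$ is
 hyperbolic for large $\nu$, and $\vol M_\nu\to\vol N$.
\end{itemize}
\end{theorem}

\subsection{Comparison with the $\ell^1$-semi-norm}
For $d\geqslant4$ the equality of the two semi-norms is proved in \cite{CL} by surgery,
which adjusts the fundamental group of a representing manifold. For $d=2$ the vertices
of a pseudo-cycle cause no singularities. For $d=3$ surgery is not available, while
the links of the vertices may be surfaces of any genus. Our result is

\begin{theorem}\label{thm main}
\begin{itemize}
\item[(a)] For every space $X$ and every $\alpha\in H_3(X;\bbr)$,
$$
 \|\alpha\|_{\man}\leqslant\frac{v_8}{v_3}\,\|\alpha\|_1\,.
$$
\item[(b)] For every positive $\gamma<2-\frac{12}{\pi}\arcsin\frac14$ there are a finite
 aspherical $3$-complex $X$ with word-hyperbolic fundamental group and a class
 $\alpha\in H_3(X;\bbr)$ such that
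$$
 \|\alpha\|_{\man}\geqslant\gamma\,\|\alpha\|_1>0\,.
$$
\end{itemize}
In particular, the two semi-norms differ in degree three.
\end{theorem}

\section{Closing up pseudo-cycles}\label{sc pc}
Let $z=\sum_{i=1}^t\pm\sigma_i$ be an integral singular $3$-cycle in $X$, written with
$t=|z|_1$ terms. Since $\partial z=0$, the $4t$ faces can be grouped into cancelling
pairs. We glue $t$ copies of the standard simplex $\Delta^3$ along these pairs by the
order-preserving affine maps. This gives an oriented complex $P$ and a map
$E\colon P\to X$ with $E_\ast[P]=[z]$. The complement of the $1$-skeleton of $P$
is the pseudo-cycle associated to $z$, as in \cite[Section 3]{Sch}.

\begin{theorem}\label{thm upper}
Suppose that $P$ is connected. Then there are a closed $3$-manifold $M$, a map
$f\colon M\to X$ and an integer $m\geqslant1$ such that
$$
 f_\ast[M]=2m\,[z]\quad\text{and}\quad \|M\|\leqslant 2m\,t\,\frac{v_8}{v_3}\,.
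$$
\end{theorem}

\begin{proof}
After a homotopy, $E$ maps all vertices to one point $x_0$.

Let $\Delta^\sharp$ be obtained from $\Delta^3$ by symmetrically truncating the vertices
and the edges. It has four \emph{black} hexagons lying in the faces of $\Delta^3$,
four \emph{white} hexagons at the vertices, and six rectangles along the edges. There is
an $S_4$-equivariant map $\Delta^\sharp\to\Delta^3$ of degree one which sends the black
hexagons onto the faces, collapses the white hexagons to the vertices, and projects
each rectangle onto its edge. The complement of the rectangles in $\Delta^\sharp$ is
$S_4$-equivariantly homeomorphic to the regular ideal octahedron $O\subset\bbh^3$, with its
faces coloured alternately black and white. All dihedral angles of $O$ are right angles.

We glue $t$ copies of $\Delta^\sharp$ along the black faces in the pattern of $P$. The
result is a compact manifold $H$ with a map $H\to P$. Its boundary consists of white
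surfaces and of annuli $S^1\times I$ made of rectangles. The white surfaces are mapped to
vertices, and each annulus is projected onto an edge along its circles. Without the annuli,
$H$ is a hyperbolic manifold $H^\circ$ of volume $tv_8$ with totally geodesic boundary.

Let $\Pi$ be the discrete group generated by $S_4$ and the reflections in the black faces of
$O$. It acts on the convex set $\Omega=\Pi\cdot O$ with quotient of finite volume. All
gluing maps are restrictions of elements of $S_4$. Hence $H^\circ=\Omega/\Pi'$ for a
subgroup $\Pi'$ of finite index in $\Pi$. Let $\Pi_0\subset\Pi'$ be a normal subgroup of
finite index in $\Pi$, and let $H_0\to H$ be the corresponding covering, of degree $m$.
Since $\Pi_0$ is normal, the reflection in a black face induces an orientation-reversing
homeomorphism $\rho$ of $H_0$. It preserves the white surfaces and the annuli.

Attach a copy of $D^2\times I$ along each annulus of $H_0$, and call the resulting manifold
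$N$. The map $\rho$ extends over $N$. The map $H_0\to P$ extends as well, by sending each
$D^2\times I$ into an edge, and the extension has degree $m$ over every tetrahedron.
Composing it with $E$ we obtain
$$
 g\colon(N,\partial N)\to(X,x_0),\qquad g_\ast[N,\partial N]=m\,[z]\,.
$$
Let $M$ be the double of $N$. Define $f$ to be $g$ on the first half, and $g\circ\rho$ on the
second half, which carries the opposite orientation. The two maps agree on $\partial N$,
and
$$
 f_\ast[M]=g_\ast[N,\partial N]-g_\ast\rho_\ast[N,\partial N]=2m\,[z]\,.
$$
Finally, $M$ is a Dehn filling of the double of $\Omega/\Pi_0$ along its geodesic
boundary. This double is hyperbolic of volume $2mtv_8$, so that Theorem
\ref{thm facts} (b) gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (a)]
Applying Theorem \ref{thm upper} to the components of $P$, we get
$\|[z]\|_{\man}\leqslant(v_8/v_3)|z|_1$ for every integral cycle $z$. Now let $z$ be a real
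cycle. The cycles supported on the simplices of $z$, with coefficients which vanish
or have the same signs as in $z$, form a rational polyhedral cone. On this cone $|\cdot|_1$
is linear, and $z$ is a non-negative combination of its integral points. Thus the
inequality also holds for $z$.
\end{proof}

\section{The Explicit Gap}\label{sc gap}
We first attach a bounded cocycle to a pseudo-cycle with large links and estimate its
value on a chain in terms of the boundary of that chain.

\subsection{Cocycles from pseudo-cycles}
By a \emph{pseudo-manifold} we mean a finite connected simplicial complex $X$ which is a
union of coherently oriented tetrahedra, each triangle lying in exactly two of them. It
has a fundamental class $[X]$. A simplicial complex is \emph{$k$-large} if it is flag and
every embedded cycle in its $1$-skeleton of length at least $4$ and less than $k$ has a
diagonal. Let $T$ be the regular hyperbolic tetrahedron of edge length $\ell$, and
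$\theta$ its dihedral angle.

\begin{theorem}[{\cite[Sections 1, 14 and 19]{JS}}]\label{thm JS}
For every $k\geqslant6$ there is a $k$-large pseudo-manifold $X$, and its universal covering
$Y$ is again $k$-large. If $k$ is large enough in terms of $\ell$, and every
tetrahedron is given the metric of $T$, then $Y$ is a $\mathrm{CAT}(-1)$ space.
\end{theorem}

From now on $X$ and $Y$ are as in this theorem. Then $X$ is aspherical, and
$\Gamma=\pi_1(X)$ is word-hyperbolic with all abelian subgroups trivial or infinite cyclic
\cite{BH}. The complement $Y^\circ$ of the $1$-skeleton of $Y$ is an oriented, incomplete
hyperbolic manifold. The \emph{dual graph} of $Y$ has the tetrahedra as vertices and the
triangles as edges. It is $4$-regular. Its components are infinite, because a finite
component would give a non-zero $3$-cycle in the contractible $3$-complex $Y$.

\begin{lemma}\label{lm girth}
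The dual graph has no cycle of length less than $k/4$.
\end{lemma}
\begin{proof}
The tetrahedra of such a cycle have fewer than $k$ vertices in total. In the graph induced
on these vertices every cycle of length at least $4$ has a diagonal. By Dirac's theorem
\cite{Dir} this graph has a vertex $v$ whose neighbours are pairwise adjacent. Since $Y$ is
flag and $3$-dimensional, $v$ lies in only one tetrahedron of the cycle. But this tetrahedron
shares two different faces with its neighbours in the cycle, and one of them contains $v$.
\end{proof}

For a point $x$ in a face $F$ of $T$ let $\delta(x)$ be its distance from $\partial F$, and
put
$$
 j(x)=\cos\theta\,\big(1+\sin^2\theta\,\sinh^2\delta(x)\big)^{-3/2}\in(0,1)\,.
$$
We fix a compact subset $K$ of the interior of a face, invariant under the symmetries of that
face. It determines a subset $K_F$ of each face $F$ of $T$ or of $Y$. Let
$$
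 \mu=2\int_K(1-j)\,.
$$
The gap between the two semi-norms comes from the fact that $\mu$ can exceed $\pi$.

\begin{lemma}\label{lm integral}
For suitable $\ell$ and $K$, the number $\mu$ is arbitrarily close to
$2\pi-12\arcsin\frac14=3.251\ldots$.
\end{lemma}
\begin{proof}
As $\ell\to\infty$ we have $\theta\to\pi/3$, and the faces exhaust an ideal triangle
$F_\infty$, which has area $\pi$. It therefore suffices to show that
$$
 \int_{F_\infty}\tfrac12\big(1+\tfrac34\sinh^2\delta\big)^{-3/2}=6\arcsin\tfrac14\,.
$$
The rays from the centre to the ideal vertices cut $F_\infty$ into three congruent
regions. In Fermi coordinates $(s,\delta)$ along the adjacent side, such a region is given by
$0\leqslant\tanh\delta\leqslant y$, where $y=\frac12e^{-|s|}$. The area element is
$\cosh\delta\,d\delta\,ds$. Integration over $\delta$ gives
$\frac12\,y\,(1-y^2/4)^{-1/2}$. Hence each region contributes
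$$
 \int_0^{1/2}(1-y^2/4)^{-1/2}\,dy=2\arcsin\tfrac14\,.\qedhere
$$
\end{proof}

We use the standard theory of functions of bounded variation \cite{AFP}. For such a function
$w$ on $T$ we write $|Dw|(T)$ for its variation in the interior. Integrals over faces
refer to its trace.

\begin{lemma}\label{lm local}
There are constants $C_0,\eta>0$, depending only on $\ell$ and $K$, such that the following
holds for every $w\geqslant0$ of bounded variation on $T$.
\begin{itemize}
\item[(a)] For every face $F$,
$$
 \int_Fw-\sum_{F'\neq F}\int_{F'}jw\leqslant|Dw|(T)\,.
$$
\item[(b)] If $w$ vanishes outside a set of volume at most $\eta$, then
$$
 \sum_F\int_{K_F}w\leqslant2\,|Dw|(T)\,.
$$
\item[(c)] $\int_{\partial T}w\leqslant C_0\big(|Dw|(T)+\int_Tw\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $d$ be the distance from the plane of $F$. The vector field
$V=\nabla d/\cosh^2d$ is divergence free, because $\Delta d=2\tanh d$. It satisfies
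$|V|\leqslant1$, and its outer normal component on $F$ is $-1$.

Let $x$ lie in another face $F'$, at distance $r\geqslant\delta(x)$ from the line containing
$F\cap F'$. Then $\sinh d=\sin\theta\sinh r$. In the hyperboloid model
$\nabla d=(e+x\sinh d)/\cosh d$, where $e$ is the inner unit normal of $F$. So the outer
normal component of $\nabla d$ at $x$ is $\cos\theta/\cosh d$. That of $V$ is therefore
$\cos\theta/\cosh^3d\leqslant j(x)$. The divergence theorem for $wV$ gives (a).

(b) Choose a smooth vector field of norm at most $1$ on $T$ whose outer normal component is
non-negative on $\partial T$ and equal to $1$ on the sets $K_F$. The divergence theorem gives
$$
 \sum_F\int_{K_F}w\leqslant|Dw|(T)+C_1\int_Tw\,.
$$
If $\eta\leqslant\frac12\vol T$, the inequalities of H\"older and Sobolev--Poincar\'e yield
$\int_Tw\leqslant C_2\,\eta^{1/3}|Dw|(T)$. Take $\eta$ so small that
$C_1C_2\,\eta^{1/3}\leqslant1$.

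(c) This is the trace inequality.
\end{proof}

Consider now a function $u$ of bounded variation on $Y^\circ$ which vanishes outside
finitely many tetrahedra. Let $u_\tau$ be its trace on $\partial\tau$ from the inside of
$\tau$. Its total variation is
$$
 \Var u=\sum_\tau|Du|(\tau)+\sum_{F=\tau\cap\tau'}\int_F|u_\tau-u_{\tau'}|\,.
$$
We define the $\Gamma$-invariant linear functional
$$
 I(u)=\frac12\sum_\tau\sum_{F\subset\tau}\int_{K_F}(1-j)\,u_\tau\,.
$$
On the characteristic function of one tetrahedron it takes the value $\mu$. The main
estimate is

\begin{theorem}\label{thm iso}
Let $\ell$, $K$ and $A>0$ be given. If $k$ is large enough, then
$$
 |I(u)|\leqslant\Var u+1
$$
for every such $u$ which is integer-valued and satisfies $\Var u\leqslant A$ and
$\int|u|\leqslant A$.
\end{theorem}
\begin{proof}
Put $w=|u|$. Then $\Var w\leqslant\Var u$, and
\begin{equation}\label{eq faces}
 |I(u)|\leqslant\sum_F\int_{K_F}(1-j)\,\bar w_F\,,
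\end{equation}
where $\bar w_F$ is the mean of the two traces of $w$ on $F$.

Call a tetrahedron \emph{heavy} if $w\neq0$ on a subset of it of volume greater than
$\eta$. Since $w$ is integer-valued, there are at most $A/\eta$ heavy tetrahedra. Let $L_i$ be
the set of tetrahedra at distance exactly $i$ from the set of heavy ones in the dual graph, and
let
$$
 e_i=\sum_{\tau\in L_i\cup L_{i+1}}\int_{\partial\tau}w_\tau\,.
$$
By Lemma \ref{lm local} (c) we have $\sum_ie_i\leqslant4C_0A$. Fix an integer
$R\geqslant8C_0A$. Then $e_i\leqslant\frac12$ for some $i<R$. The set
$\Ucal=L_0\cup\dots\cup L_i$ has at most $5^RA/\eta$ elements. We require
$k>4\cdot5^RA/\eta$. By Lemma \ref{lm girth}, $\Ucal$ then spans a forest in the dual graph.

Call a triangle an \emph{inner}, \emph{border} or \emph{outer} face according as two, one or
none of its tetrahedra belong to $\Ucal$. Every border face lies between $L_i$ and $L_{i+1}$.
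So the border faces contribute at most $e_i$ to (\ref{eq faces}). No tetrahedron outside
$\Ucal$ is heavy. By Lemma \ref{lm local} (b), the outer faces contribute at most
$\sum_{\tau\notin\Ucal}|Dw|(\tau)$.

It remains to treat the inner faces. In each tree of the forest choose as root a tetrahedron
with a border face, and call this face its \emph{entrance}. For every other tetrahedron of the
tree, the entrance is the face leading towards the root. Thus each inner face
$F=\tau\cap\tau'$ is the entrance of exactly one of its tetrahedra, say $\tau$. On this face
$$
 w_\tau-j\,w_{\tau'}=(1-j)\,\bar w_F+\tfrac{1+j}{2}\,(w_\tau-w_{\tau'})
 \geqslant(1-j)\,\bar w_F-|w_\tau-w_{\tau'}|\,.
$$
Apply Lemma \ref{lm local} (a) to each $\tau\in\Ucal$ and its entrance, and add the
inequalities. The terms belonging to border faces add up to at least $-e_i$. Hence
$$
 \sum_{F\text{ inner}}\int_F(1-j)\,\bar w_F\leqslant
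 \sum_{\tau\in\Ucal}|Dw|(\tau)+\sum_{F\text{ inner}}\int_F|w_\tau-w_{\tau'}|+e_i\,.
$$
The three contributions together are at most $\Var w+2e_i\leqslant\Var u+1$.
\end{proof}

The functions to which we apply this theorem are intersection numbers. Let $Z$ be a
Lipschitz singular $2$-cycle in $Y$. Choose a Lipschitz $3$-chain $W$ with $\partial W=Z$, for
instance a geodesic cone. For almost every $y\in Y^\circ$ let $u_Z(y)$ be the number of
preimages of $y$ in $W$, counted with signs. The area formula and Stokes' theorem give
\begin{equation}\label{eq stokes}
 \int u_Z\,d\omega=\int_Z\omega
\end{equation}
for all smooth $2$-forms $\omega$ with compact support in $Y^\circ$. So $\Var u_Z$ is at most
the area of $Z$. Another choice of $W$ changes $u_Z$ by a function which is locally constant on
$Y^\circ$ and vanishes outside finitely many tetrahedra, that is, by zero. Thus $u_Z$ depends
only on $Z$, and it does so linearly.

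By Reshetnyak's majorization theorem \cite{Res}, a geodesic triangle in $Y$ is spanned by a
$1$-Lipschitz map of its comparison triangle in $\bbh^2$, isometric on each side. The
comparison triangle has area less than $\pi$. We parametrize it by $\Delta^2$, with constant
speed on the sides. In this way we choose, $\Gamma$-equivariantly, a Lipschitz singular
simplex $\Theta(y_0,y_1,y_2)$ for each ordered triple of points of $Y$. Its edges are the
geodesics between these points. For the vertices of a triangle of $Y$ we choose that
triangle itself.

Extend $\Theta$ linearly to chains of ordered tuples, which carry the usual boundary
operator, and define
$$
 c(y_0,y_1,y_2,y_3)=I(u_Z),\qquad Z=\Theta\big(\partial(y_0,y_1,y_2,y_3)\big)\,.
$$
This is a $\Gamma$-invariant cocycle. Evaluating it on the vertices of lifted simplices, we
also regard it as a singular cocycle on $X$.

\begin{lemma}\label{lm cocycle}
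The cocycle $c$ is bounded, and $\langle c,[X]\rangle=\mu t$, where $t$ is the number of
tetrahedra of $X$. Moreover, let $q$ be given and let $k$ be large enough in terms of $\ell$,
$K$ and $q$. Then every integral chain $B$ of ordered $4$-tuples in $Y$ with
$|\partial B|_1\leqslant q$ satisfies
\begin{equation}\label{eq key}
 |c(B)|\leqslant\pi q+1\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $|\partial B|_1\leqslant q$ and $Z=\Theta(\partial B)$, so that $c(B)=I(u_Z)$. By
(\ref{eq stokes}) we have $\Var u_Z\leqslant\pi q$.

To estimate $\int|u_Z|$, let $W$ be the geodesic cone over $Z$ from a point $p$. Near a point
at distance $r_0$ from $p$, the radial projection to the sphere of radius $r<r_0$ about $p$ has
infinitesimal Lipschitz constant at most $\sinh r/\sinh r_0\leqslant e^{r-r_0}$. This follows
from the $\mathrm{CAT}(-1)$ inequality. So the cone over each triangle has volume at most
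$\pi\int_0^\infty e^{-2s}\,ds=\pi/2$, counted with multiplicity. Hence
$\int|u_Z|\leqslant\pi q/2$.

Theorem \ref{thm iso} with $A=\pi q$ now gives (\ref{eq key}). For a single tuple, the two
estimates with $q=4$ and Lemma \ref{lm local} (c) show that $c$ is bounded. For the vertices
of a positively oriented tetrahedron, $u_Z$ is its characteristic function and $c$ has the value
$\mu$. Summing over the tetrahedra of $X$ gives $\langle c,[X]\rangle=\mu t$.
\end{proof}

\subsection{The Evaluation on Manifolds}
We now test (\ref{eq key}) on polyhedra in $\bbh^3$. For an ordered $4$-tuple $\sigma$ in
$\bbh^3$ let $\vol\sigma$ be the signed volume of the geodesic simplex it spans.

Divide a Euclidean equilateral triangle in the boundary of the upper half-space into $n^2$
congruent equilateral triangles, and cone these to $\infty$. This gives $n^2$ regular ideal
tetrahedra. Order all their vertices and form the oriented sum. Its boundary consists of $n^2$
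bottom faces and $3n$ vertical faces. Moving the vertices slightly into $\bbh^3$, we obtain an
integral chain $B_n$ with
\begin{equation}\label{eq poly}
 |\partial B_n|_1\leqslant q=n^2+3n,\qquad\vol B_n\geqslant n^2v_3-1\,.
\end{equation}
Put
$$
 \lambda_n=v_3\,\frac{\pi(n^2+3n)+1}{n^2v_3-1}\,,
$$
so that $\lambda_n\to\pi$ as $n\to\infty$.

\begin{theorem}\label{thm lower}
Let $k$ be so large that (\ref{eq key}) holds for $q=n^2+3n$. Then every map
$f\colon M\to X$ of a closed $3$-manifold satisfies
\begin{equation}\label{eq lower}
 |\langle f^\ast c,[M]\rangle|\leqslant\lambda_n\,\|M\|\,.
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $M=\Lambda\backslash\bbh^3$ is hyperbolic. Let $G$ be the group of
orientation-preserving isometries of $\bbh^3$, and $dg$ the invariant probability measure on
$\Lambda\backslash G$. Fix a bounded Borel fundamental domain $D$ and a point $o\in D$. For a
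tuple $\sigma$, let $[\sigma]$ be obtained by replacing each entry lying in $\xi D$,
$\xi\in\Lambda$, by $\xi o$. Let $\bar\sigma$ be the image of $\sigma$ under a fixed reflection.
For a $4$-tuple $\sigma$ consider
$$
 z_\sigma=\int_{\Lambda\backslash G}\big([g\sigma]-[g\bar\sigma]\big)\,dg\,.
$$
Only finitely many $\Lambda$-orbits of tuples occur here, so $z_\sigma$ is a real chain of
geodesic simplices in $M$. Every ordered triple is carried to its mirror image by an element of
$G$. Therefore the faces cancel, and $z_\sigma$ is a cycle.

We have $\vol[\sigma]=\vol\sigma+h(\partial\sigma)$, where $h$ is the bounded
$\Lambda$-invariant Borel cochain given, up to sign, by the volume of the straight prism between
a triple $\zeta$ and $[\zeta]$. The terms involving $h$ cancel in $z_\sigma$ for the same
reason as the faces. Hence $z_\sigma$ has volume $2\vol\sigma$ and represents
$(2\vol\sigma/\vol M)\,[M]$.

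Let $\tilde f\colon\bbh^3\to Y$ be a lift of $f$. Summing over the simplices of $B_n$ we get
$$
 \frac{2\vol B_n}{\vol M}\,\langle f^\ast c,[M]\rangle
 =\int_{\Lambda\backslash G}\Big(c\big(\tilde f[gB_n]\big)
 -c\big(\tilde f[g\bar B_n]\big)\Big)\,dg\,.
$$
Both chains under the integral have boundary of norm at most $q$. By (\ref{eq key}), the
right-hand side is at most $2(\pi q+1)$ in absolute value. Together with (\ref{eq poly}) and
$\vol M=v_3\|M\|$ this proves (\ref{eq lower}).

Now let $M$ be arbitrary, and cut it as in Theorem \ref{thm facts} (a). Since $X$ is aspherical,
$f$ extends over a ball bounded by any of the spheres. The fundamental group of any of the tori
has cyclic, torsion-free image in $\Gamma$. So $f$ kills a primitive slope on this torus and extends
over a solid torus. We use the same extension on both sides of each cut. This gives Dehn fillings
$M_i$ of the pieces $N_i$ and maps $f_i\colon M_i\to X$ with
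$$
 f_\ast[M]=\sum_i(f_i)_\ast[M_i]\,.
$$
If $N_i$ is Seifert fibred, then $\|M_i\|=0$. As $c$ is bounded,
$\langle f_i^\ast c,[M_i]\rangle=0$ in this case. If $N_i$ is hyperbolic, we claim that
\begin{equation}\label{eq piece}
 |\langle f_i^\ast c,[M_i]\rangle|\leqslant\lambda_n\vol N_i/v_3\,.
\end{equation}
For closed $N_i$ this has been shown above. Otherwise consider the hyperbolic orbifold
$(M_i)_\nu$ of Theorem \ref{thm facts} (c). By Selberg's lemma it has a finite covering, of
degree $m$ say, by a closed hyperbolic manifold. This manifold has volume $m\vol(M_i)_\nu$ and
maps to $M_i$ with degree $m$. Apply the hyperbolic case to it, divide by $m$, and let
$\nu\to\infty$. This proves (\ref{eq piece}). Summation over $i$ and Theorem
\ref{thm facts} (a) give (\ref{eq lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (b)]
By Lemma \ref{lm integral} we can choose $\ell$ and $K$ with $\mu>\pi\gamma$. Next choose $n$
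with $\mu>\lambda_n\gamma$. Then choose $k$ as required by Theorem \ref{thm JS} and Lemma
\ref{lm cocycle}, and let $X$ be a $k$-large pseudo-manifold with $t$ tetrahedra.

For $\alpha=[X]$ we have $\|\alpha\|_1\leqslant t$. If $\alpha=\sum a_i(f_i)_\ast[M_i]$, then
Lemma \ref{lm cocycle} and Theorem \ref{thm lower} give
$$
 \mu t=\langle c,\alpha\rangle\leqslant\lambda_n\sum_i|a_i|\,\|M_i\|\,.
$$
Thus $\|\alpha\|_{\man}\geqslant\gamma t\geqslant\gamma\|\alpha\|_1$. Finally
$\|\alpha\|_1>0$, because the bounded cocycle $c$ does not vanish on $\alpha$.
\end{proof}

\subsubsection{Remarks on the scope of the result}
The complex $X$ is a retract of a closed manifold, namely of the double of a regular
neighbourhood in a Euclidean space. Both semi-norms are preserved by the inclusion of a retract.
Hence the gap also occurs in the third homology of closed manifolds. Theorem \ref{thm main}
further shows that a finite functorial semi-norm in degree three is not determined by its values
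on the fundamental classes of closed $3$-manifolds.

We do not expect the lower constant to be optimal. The volume estimates for Haken manifolds in
\cite{AST} suggest that $C=v_8/v_3$. They do not apply directly, because the preimages in $M$
of the vertex links of $X$ may be compressible, and we have not proved this equality.

\end{document}
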